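\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{thm}[master]{Theorem}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}
\title[Canonization on Laver trees]{Canonization on Laver trees via the Galvin--Prikry theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Borel equivalence relations, Laver trees, $P$-ideals, Galvin--Prikry theorem.}
\subjclass[2020]{03E15, 03E05.}
\begin{abstract}
Doucha proved that if an equivalence relation on the branches of a Laver tree is Borel reducible to the relation given by an $F_\sigma$ $P$-ideal, then it becomes the identity or the full relation on some Laver subtree. We give a short proof whose only outside ingredient is the Galvin--Prikry theorem. The two assumptions on the ideal are applied directly from their definitions, and no submeasure is needed.
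\end{abstract}
\maketitle

\section*{Introduction}
This note gives a short proof of a canonization theorem of Doucha \cite{Do}, which belongs to the program of Kanovei, Sabok and Zapletal \cite{KSZ}.

We identify subsets of $\omega$ with elements of $2^\omega$, and a number $n$ with the set $\{0,\dots,n-1\}$. Ideals on $\omega$ are assumed to contain all finite sets. An ideal $\I$ defines the equivalence relation $E_\I$ on $2^\omega$, in which $a$ and $b$ are related when $a\sd b\in\I$. It is a \emph{$P$-ideal} if for any $A_0,A_1,\ldots\in\I$ there is $A\in\I$ with every $A_n\setminus A$ finite. An equivalence relation $E$ is \emph{Borel reducible} to $E_\I$ if some Borel map $f$ satisfies $xEy\Leftrightarrow f(x)E_\I f(y)$.

A tree $T\subseteq\omega^{<\omega}$ is a \emph{Laver tree} if it has a node, the \emph{stem}, which is comparable with all nodes and such that every node extending it, the stem included, has infinitely many immediate successors. We write $[T]$ for the set of branches, $T_t$ for the tree of nodes comparable with $t$, and $S\leq T$ when $S$ is a Laver subtree of $T$. If moreover the stems agree, $S$ is a \emph{direct extension} of $T$, written $S\leq_0T$.

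Here is the result to be proved.
\begin{thm}[Doucha \cite{Do}]
Suppose that $\I$ is an $F_\sigma$ $P$-ideal on $\omega$, that $T$ is a Laver tree, and that $E$ is an equivalence relation on $[T]$ which is Borel reducible to $E_\I$. Then for some $S\leq T$ the restriction $E\upharpoonright[S]$ equals $\mathrm{id}([S])$ or $[S]\times[S]$.
\end{thm}

The earlier proof known to us is Doucha's (we refer to its arXiv version). It represents $\I$ by a submeasure, using a theorem of Solecki \cite{So}, and sorts the nodes of the tree into convergent and divergent ones. This leads to two cases, each with its own fusion and numerical estimates. The second case only makes the classes of $E$ countable, and a canonization theorem from \cite{KSZ} is needed to finish it.

The proof below needs none of these steps. We view the branches as infinite subsets of $\omega$. After thinning out $\omega$, the reduction extends continuously to the finite sets. After thinning out again, two almost disjoint sets can be equivalent only if their images are equivalent to the image of a finite set. So on a Laver tree with almost disjoint branches, only countably many classes have more than one element. We then either pass inside one of these classes or avoid them all.

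\section{Preliminaries}
For an infinite $H\subseteq\omega$, let $[H]^\omega$ be the set of its infinite subsets and $\mathcal P(H)$ the compact set of all its subsets, both with the topology of $2^\omega$. Two sets are \emph{almost disjoint} if their intersection is finite. The following is the only theorem we use without proof; see also \cite[Theorem 19.11]{Ke}.

\begin{thm}[Galvin--Prikry \cite{GP}]\label{gp}
If $H\subseteq\omega$ is infinite and $[H]^\omega$ is partitioned into finitely many Borel pieces, then one piece contains $[H']^\omega$ for some infinite $H'\subseteq H$.
\end{thm}

We need a standard consequence of it. A much finer description of Borel maps on $[\omega]^\omega$ was given by Pr\"omel and Voigt \cite{PV}.

\begin{lem}\label{cont}
Let $H\subseteq\omega$ be infinite and let $f:[H]^\omega\to2^\omega$ be Borel. Then there is an infinite $M\subseteq H$ such that $f\upharpoonright[M]^\omega$ extends to a continuous map $g:\mathcal P(M)\to2^\omega$.
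\end{lem}
\begin{proof}
We choose infinite sets $H\supseteq H_0\supseteq H_1\supseteq\cdots$ with minima $h_0<h_1<\cdots$. At step $k$, colour each infinite $z\subseteq H_{k-1}\setminus\{h_{k-1}\}$ (each infinite $z\subseteq H$, if $k=0$) by the finite list of values $f(s\cup z)(k)$, where $s\subseteq\{h_j:j<k\}$. Theorem \ref{gp} gives $H_k$ such that for $z\in[H_k]^\omega$ each of these values is a constant $c_k(s)$.

Put $M=\{h_k:k\in\omega\}$ and $g(x)(k)=c_k(x\cap h_k)$ for $x\subseteq M$. Then $g$ is continuous. If $x$ is infinite, then $x\setminus h_k\in[H_k]^\omega$ for every $k$, so $g(x)=f(x)$.
\end{proof}

Order the finite subsets of $\omega$ by end-extension. In the resulting tree every node has countably infinitely many immediate successors, so it is isomorphic to the part of any Laver tree $T$ from the stem upwards. The isomorphism induces a homeomorphism of $[\omega]^\omega$ with $[T]$ and matches up the Laver subtrees. \emph{We therefore assume from now on that $T$ is the tree of finite subsets of $\omega$ and that $[T]=[\omega]^\omega$.} That Theorem \ref{gp} applies to Laver trees in this way is an old observation; see \cite{Mi}.

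\begin{lem}\label{ad}
For every infinite $L\subseteq\omega$ there is $S\leq_0T$ such that $[S]\subseteq[L]^\omega$ and distinct branches of $S$ are almost disjoint.
\end{lem}
\begin{proof}
Split $L$ into disjoint infinite sets $L_t$, one for each $t\in T$. Starting from $\emptyset$, let the immediate successors of $t\in S$ be the sets $t\cup\{n\}$, where $n\in L_t$ is larger than all elements of $t$. If $x,y\in[S]$ and $n\in x\cap y$, then $n\in L_{x\cap n}\cap L_{y\cap n}$, so $x\cap n=y\cap n$. Hence $x=y$ whenever $x\cap y$ is infinite.
\end{proof}

Some ingredients of the next section come from earlier work. The values of $g$ at finite sets play the role of the reals that Doucha attaches to the nodes of the tree, called guiding reals in \cite{BG}. Cutting $\omega$ into long intervals, one for each step of the construction, is also part of his proof. Closed pieces of an $F_\sigma$ relation are used in \cite{BG} much as in condition (b) below. The simplification lies in Lemma \ref{key}, which treats both of Doucha's cases at once.

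\section{Main result}
We restate the theorem. Throughout this section $\sim$ stands for $E_\I$.

\begin{thm}\label{main}
Suppose that $\I$ is an $F_\sigma$ $P$-ideal on $\omega$, that $T$ is a Laver tree, and that $E$ is an equivalence relation on $[T]$ which is Borel reducible to $E_\I$. Then for some $S\leq T$ the restriction $E\upharpoonright[S]$ equals $\mathrm{id}([S])$ or $[S]\times[S]$.
\end{thm}

We first derive it from the following lemma, and then prove the lemma.

\begin{lem}\label{key}
Let $M\subseteq\omega$ be infinite and let $g:\mathcal P(M)\to2^\omega$ be continuous. There is an infinite $N\subseteq M$ such that whenever $x,y\subseteq N$ are almost disjoint and $g(x)\sim g(y)$, we have $g(x)\sim g(s)$ for some finite $s\subseteq M$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:[\omega]^\omega\to2^\omega$ be a Borel reduction of $E$ to $E_\I$. Take $M$ and $g$ from Lemma \ref{cont}, and then $N$ from Lemma \ref{key}. List the finite subsets of $M$ as $s_0,s_1,\dots$ and put
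\[B_j=\{x\in[N]^\omega: f(x)\sim g(s_j)\}.\]
Each $B_j$ is Borel and its elements are pairwise $E$-equivalent. By the choice of $N$,
\begin{equation}\label{exc}
\text{if $x,y\in[N]^\omega$ are almost disjoint and $xEy$, then }x\in\bigcup_jB_j.
\end{equation}

Apply Lemma \ref{cont} to the Borel map $x\mapsto\{j:x\in B_j\}$. We obtain an infinite $L\subseteq N$ such that every $B_j\cap[L]^\omega$ is open in $[L]^\omega$. Let $S$ be the tree given by Lemma \ref{ad} for this $L$.

If some $B_j$ meets $[S]$, then by openness it contains $[S_t]$ for some $t\in S$, and $E$ is the full relation on $[S_t]$. If no $B_j$ meets $[S]$, then $E$ is the identity on $[S]$ by \eqref{exc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Since $\I$ is $F_\sigma$, it is the union of closed sets $F_0\subseteq F_1\subseteq\cdots$. Since $\I$ is a $P$-ideal, there is $A\in\I$ such that $(g(s)\sd g(t))\setminus A$ is finite for each of the countably many pairs of finite $s,t\subseteq M$ with $g(s)\sim g(t)$.

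We choose numbers $n_0<n_1<\cdots$ and elements $m_0<m_1<\cdots$ of $M$ in turn. At step $k$, first take $n_k$ so large that for all $s,t\subseteq\{m_j:j<k\}$:
\begin{enumerate}[(a)]
\item if $g(s)\sim g(t)$, then $g(s)\sd g(t)\subseteq A\cup n_k$;
\item if $g(s)\not\sim g(t)$, then no element of $F_k$ agrees with $g(s)\sd g(t)$ below $n_k$.
\end{enumerate}
There are finitely many pairs $s,t$. For each of them all large $n_k$ work, by the choice of $A$ in (a) and because $F_k$ is closed in (b). Next, as $g$ is uniformly continuous, we can take $m_k\in M$ so large that
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $g(z)$ and $g(z\cap m_k)$ agree below $n_k$, for every $z\subseteq M$.
\end{enumerate}
Put $N=\{m_k:k\in\omega\}$. For $z\subseteq N$ write $z_k=z\cap m_k$; this is a subset of $\{m_j:j<k\}$.

Let $x,y\subseteq N$ be almost disjoint with $g(x)\sim g(y)$. Fix $l$ such that $x\cap y\subseteq m_l$ and $g(x)\sd g(y)\in F_l$, and put $a=g(x_l)$. We show that $g(x)\sim a$.

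Let $k\geq l$. Since $m_k\notin x\cap y$,
\begin{equation}\label{rest}
x_{k+1}=x_k\quad\text{or}\quad y_{k+1}=y_k.
\end{equation}
By (c), the set $g(x_k)\sd g(y_k)$ agrees below $n_k$ with $g(x)\sd g(y)$, which lies in $F_k$. So (b) gives $g(x_k)\sim g(y_k)$. By \eqref{rest}, the common class of these two sets does not change from $k$ to $k+1$. Therefore
\begin{equation}\label{same}
g(x_k)\sim g(y_k)\sim a\quad\text{for all }k\geq l.
\end{equation}

Now let $i\notin A\cup n_l$, say $n_k\leq i<n_{k+1}$ with $k\geq l$. By \eqref{rest}, pick $z\in\{x,y\}$ with $z_{k+1}=z_k$. Then
\[g(z)(i)=g(z_{k+1})(i)=g(z_k)(i)=a(i).\]
The first equality is (c) at step $k+1$. The last is (a) at step $k$ for the pair $z_k,x_l$, which applies by \eqref{same}. Thus at least one of $g(x)$ and $g(y)$ agrees with $a$ at $i$. It follows that
\[g(x)\sd a\subseteq n_l\cup A\cup\bigl(g(x)\sd g(y)\bigr)\in\I.\qedhere\]
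\end{proof}

The convention that $\I$ contains the finite sets was used only in the last line. Without it, $g(x)$ is still equivalent to a finite modification of some $g(s)$. There are countably many such modifications, and the proof of Theorem \ref{main} goes through with them in place of the sets $g(s_j)$.

\section{Corollaries}
The argument also gives a statement that does not mention trees.

\begin{cor}\label{ramsey}
Let $E$ be an equivalence relation on $[\omega]^\omega$ which is Borel reducible to $E_\I$ for an $F_\sigma$ $P$-ideal $\I$. There is an infinite $L\subseteq\omega$ such that either $[L]^\omega$ meets only countably many $E$-classes, or no two almost disjoint elements of $[L]^\omega$ are $E$-equivalent.
\end{cor}
\begin{proof}
Take $N$ and the sets $B_j$ as in the proof of Theorem \ref{main}. By Theorem \ref{gp} there is an infinite $L\subseteq N$ such that $[L]^\omega$ is contained in $\bigcup_jB_j$ or is disjoint from it. In the latter case use \eqref{exc}.
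\end{proof}

Doucha notes that the subtree in Theorem \ref{main} cannot always be a direct extension. The relation $x(0)=y(0)$ on $\omega^\omega$ is an example. The following does hold with the stem fixed.

\begin{cor}
Under the assumptions of Theorem \ref{main}, there is $S\leq_0T$ such that $E\upharpoonright[S]$ is the identity or has only countably many classes.
\end{cor}
\begin{proof}
Apply Lemma \ref{ad} to the set $L$ from Corollary \ref{ramsey}.
\end{proof}

\end{document}
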